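\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\mA}{\mathscr{A}}
\newcommand{\mC}{\mathscr{C}}
\newcommand{\mD}{\mathscr{D}}
\newcommand{\bxi}{\langle\xi|}
\newcommand{\vac}{|\Omega\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large A short proof of the algebraic Bethe ansatz for the totally\\[0.4ex] asymmetric simple exclusion process with boundaries}\\[5ex]

\begin{minipage}{13cm}
\begin{center}
\textbf{Abstract}
\end{center}
\vspace{-3mm}
\textit{Cramp\'e constructed eigenvectors of the open totally asymmetric simple exclusion process with a fugacity
by the modified algebraic Bethe ansatz. We show that his off-shell equation is the partial fraction expansion of one
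scalar function. This gives a short proof of his result, for all lengths, rates, fugacities and inhomogeneities.
It needs no deformation of the model, no factorizing twist and no computation of unwanted terms by commutation.}
\end{minipage}\vspace{0.5cm}
\end{center}
MSC numbers (2020): 82B23 ; 81R12

\section*{Introduction}

The totally asymmetric simple exclusion process (TASEP) on a segment, with a reservoir at each end, is a basic model of
transport far from equilibrium. Its stationary state was found in \cite{DEHP} and its spectral gap in \cite{DE}.
To study the current, one deforms the Markov matrix by a fugacity. Cramp\'e \cite{Cra} proved that the deformed matrix
can be treated by the modified algebraic Bethe ansatz, proposed for spin chains in \cite{BC,Bel}: on $L$ sites,
a product of $L$ creation operators acting on the full configuration is an eigenvector when the Bethe equations hold.
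More recently, Pfaffian eigenvectors, which form a basis at large fugacity, were obtained in \cite{LYZ}.

The proof in \cite{Cra} computes separately the actions of the three operators $\mA$, $\mD$ and $\mC$ that make up the transfer matrix.
The TASEP lacks an exchange relation moving $\mA$ past $\mC$, so the first two actions are obtained by running the algebraic
Bethe ansatz for the partially asymmetric process and taking a limit. The third uses the factorizing twist of \cite{MSS},
an explicit formula for the inverse of $\mC$ on the reference vector, and a sum of residues.
For spin chains, the third step was later carried out without the twist \cite{ABGP,BSV}, but these proofs still need the
usual computation of wanted and unwanted terms for the other operators.

Here none of the three actions is computed. We pair the whole equation with a left eigenvector of $\mC$ and divide by its
eigenvalue. At the zeros of this eigenvalue, $\mA$ is a multiple of $\mD$ and no unwanted term appears.
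The quotient therefore has poles only at the Bethe roots, and its partial fraction expansion is the equation to be proved.

Section \ref{sec:tasep} defines the model and states its eigenvalues. Section \ref{sec:tr} recalls the transfer matrix, and
section \ref{sec:maba} states the main result and derives it from three properties of the monodromy matrix.
These properties are checked in section \ref{sec:pr}.

\section{The exclusion process and its eigenvalues\label{sec:tasep}}

Each of the $L\geq 1$ sites is empty or occupied, and these two states are represented by the basis vectors $e^0$, $e^1$ of $\mathbb{C}^2$.
Particles jump to an empty right neighbour at rate $1$, enter at site $1$ at rate $\alpha>0$ and leave from site $L$ at rate $\beta>0$.
We set $a=1/\alpha-1$ and $b=1/\beta-1$. With a fugacity $e^\mu$ for each entering particle, the generalized Markov matrix on
$(\mathbb{C}^2)^{\otimes L}$ is
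\begin{equation}
M(\mu)=B_1(\mu)+\sum_{k=1}^{L-1}w_{k,k+1}+\widetilde B_L\;,
\end{equation}
where subscripts label sites, the basis of $\mathbb{C}^2\otimes\mathbb{C}^2$ is ordered as $00,01,10,11$, and
\begin{equation}
B(\mu)=\begin{pmatrix}-\alpha&0\\ \alpha e^\mu&0\end{pmatrix},\qquad
w=\begin{pmatrix}0&0&0&0\\0&0&1&0\\0&0&-1&0\\0&0&0&0\end{pmatrix},\qquad
\widetilde B=\begin{pmatrix}0&\beta\\0&-\beta\end{pmatrix}.
\end{equation}
For this matrix, the result of \cite{Cra} reads as follows. Let $u_1,\dots,u_L$ be pairwise distinct complex numbers, different from $0$ and $1$, such that
\begin{equation}\label{eq:be}
(au_j+e^\mu)\left(\frac{(u_j-1)^2}{u_j}\right)^L=(au_j+1)(u_j+b)\prod_{k\neq j}\Big(u_j-\frac1{u_k}\Big),\qquad j=1,\dots,L\;.
\end{equation}
Then $M(\mu)$ has the eigenvalue
\begin{equation}\label{eq:l}
\lambda=-\beta-\sum_{p=1}^L\frac{u_p}{u_p-1}\;.
\end{equation}
We prove this, with a nonzero eigenvector, in section \ref{sec:maba}. As in \cite{Cra}, it is not asserted that every eigenvalue arises in this way.

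\section{Transfer matrix and algebraic Bethe ansatz}

\subsection{Transfer matrix\label{sec:tr}}

Let $P$ be the permutation of $\mathbb{C}^2\otimes\mathbb{C}^2$. The R-matrix and the K-matrices of the TASEP are
\begin{equation}
R(x)=\begin{pmatrix}1&0&0&0\\0&0&x&0\\0&1&1-x&0\\0&0&0&1\end{pmatrix},\quad
K(x)=\begin{pmatrix}\dfrac{x(a+x)}{ax+1}&0\\[2ex] e^\mu\dfrac{1-x^2}{ax+1}&1\end{pmatrix},\quad
\widetilde K(x)=\frac1{bx+1}\begin{pmatrix}1&1\\0&bx\end{pmatrix}.
\end{equation}
For nonzero inhomogeneities $z_1,\dots,z_L$ and an auxiliary space labelled $0$, the monodromy matrix and the transfer matrix are
\begin{align}
T_0(x)&=R_{0L}(x/z_L)\cdots R_{01}(x/z_1)\,K_0(x)\,R_{10}(xz_1)\cdots R_{L0}(xz_L)
=\begin{pmatrix}\mA(x)&0\\ \mC(x)&\mD(x)\end{pmatrix},\label{eq:T}\\
t(x)&=\tr_0\big(\widetilde K_0(x)T_0(x)\big)=\frac{\mA(x)+bx\,\mD(x)+\mC(x)}{bx+1}\;.\label{eq:t}
\end{align}
The zero entry in \eqref{eq:T} is justified in section \ref{sec:rec}.

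The only outside result we use is the reflection equation, written in two auxiliary spaces $1$ and $2$:
\begin{equation}\label{eq:re}
R_{12}(x/y)\,T_1(x)\,R_{21}(xy)\,T_2(y)=T_2(y)\,R_{12}(xy)\,T_1(x)\,R_{21}(x/y)\;.
\end{equation}
By Sklyanin's construction \cite{Skl88}, it holds for $T$ whenever it holds for $K$ and $R$ is a solution of the Yang--Baxter equation
with $R_{12}(x)R_{21}(1/x)=1$. No crossing symmetry is involved. The matrices above meet these conditions for $\mu=0$ \cite{CRV}.
The fugacity conjugates $K$ by $h=\mathrm{diag}(1,e^\mu)$, which preserves \eqref{eq:re} because $h\otimes h$ commutes with $R$.

When all $z_j=1$, the Markov matrix is recovered as
\begin{equation}\label{eq:dt}
M(\mu)=-\tfrac12\,t'(1)\;.
\end{equation}
Indeed, $PR(x)=1+(1-x)w$, $K(1)=1$ and $K'(1)=-2B(\mu)$ give $T_0(1)=1$ and
$-\frac12T_0'(1)=B_1(\mu)+\sum_{k=1}^{L-1}w_{k,k+1}+w_{L,0}$, while $\tr\,\widetilde K(x)=1$ and $\tr_0(\widetilde K_0(1)w_{L,0})=\widetilde B_L$.

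\subsection{Modified algebraic Bethe ansatz\label{sec:maba}}

Let $\vac=e^1\otimes\dots\otimes e^1$. The Bethe vector is
\begin{equation}
\Phi=\mC(u_1)\cdots\mC(u_L)\vac\;.
\end{equation}
With the notations $f(x,y)=\dfrac{x(xy-1)}{y-x}$ and $\Delta(x)=\prod_{j=1}^L(x-z_j)(x-1/z_j)$, define
\begin{align}
\Lambda(x)&=\frac{x(x+b)}{bx+1}\prod_{k=1}^Lf(x,u_k)-\frac{(ax+e^\mu)(x^2-1)}{(ax+1)(bx+1)}\,\Delta(x)\prod_{k=1}^L\frac{u_k}{u_k-x}\;,\label{eq:L}\\
U_p&=u_p(u_p+b)\prod_{k\neq p}f(u_p,u_k)-\frac{au_p+e^\mu}{au_p+1}\,\Delta(u_p)\prod_{k\neq p}\frac{u_k}{u_k-u_p}\;.\label{eq:U}
\end{align}

\paragraph{Main result \cite{Cra}.} \textit{The off-shell equation
\begin{equation}\label{eq:O}
t(x)\,\Phi=\Lambda(x)\,\Phi+\sum_{p=1}^L\frac{x(u_p^2-1)}{(x-u_p)(bx+1)}\,U_p\ \mC(x)\prod_{k\neq p}\mC(u_k)\vac
\end{equation}
holds as an identity between rational functions of $x$, $u_k$, $z_j$, $a$, $b$ and $e^\mu$.
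In particular, $t(x)\Phi=\Lambda(x)\Phi$ if the $u_j$ are pairwise distinct, satisfy $u_j(au_j+1)\neq0$, and solve the Bethe equations $U_j=0$, that is,}
\begin{equation}\label{eq:beinh}
(au_j+e^\mu)\,\frac{\Delta(u_j)}{u_j^L}=(au_j+1)(u_j+b)\prod_{k\neq j}\Big(u_j-\frac1{u_k}\Big),\qquad j=1,\dots,L\;.
\end{equation}

Since \eqref{eq:O} is a rational identity, it suffices to prove it when $a,b\neq0$ and the points
$0$, $\pm1$, $-1/a$, $-1/b$, $z_j^{\pm1}$, $u_k$ are all distinct. Under this assumption, section \ref{sec:pr} establishes the following properties.
\begin{itemize}
\item[(i)] The matrix $(ax+1)(bx+1)\,t(x)$ is a polynomial in $x$ of degree at most $L+2$, and $t(0)=e^\mu$.
\item[(ii)] There is a basis of covectors $\bxi$, independent of $x$, such that $\bxi\mC(x)=\gamma(x)\bxi$ with
\begin{equation}\label{eq:gamma}
\gamma(x)=e^\mu\,\frac{1-x^2}{ax+1}\prod_{j=1}^L\Big(1-\frac{x}{\zeta_j}\Big)
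\end{equation}
for some $\zeta_j\in\{z_j,1/z_j\}$ depending on $\bxi$.
\item[(iii)] For such a covector, and for each zero $\zeta\in\{1,-1,\zeta_1,\dots,\zeta_L\}$ of its eigenvalue $\gamma$,
\begin{equation}\label{eq:zero}
\bxi\mA(\zeta)=\zeta^2\,\bxi\mD(\zeta)\;,\qquad \bxi\mD(\zeta)\,\Phi=\prod_{k=1}^Lf(\zeta,u_k)\ \bxi\Phi\;.
\end{equation}
\end{itemize}

\paragraph{Proof of the main result.} Fix a covector $\bxi$ of this basis and consider the scalar function
\begin{equation}
g(x)=\frac{(ax+1)(bx+1)\,\bxi\big(t(x)-\Lambda(x)\big)\Phi}{x\,(ax+1)\,\gamma(x)}\;.
\end{equation}
Its denominator is a polynomial of degree $L+3$, whose simple zeros are $0$ and the zeros of $\gamma$.

Firstly, the numerator vanishes at all these points. At $x=0$ we have $t(0)=e^\mu=\Lambda(0)$.
At a zero $\zeta$ of $\gamma$ we have $\bxi\mC(\zeta)=0$, so \eqref{eq:t} and \eqref{eq:zero} give
\[
\bxi t(\zeta)\,\Phi=\frac{\zeta(\zeta+b)}{b\zeta+1}\prod_{k=1}^Lf(\zeta,u_k)\ \bxi\Phi=\Lambda(\zeta)\,\bxi\Phi\;,
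\]
because the second term of \eqref{eq:L} contains the factor $(\zeta^2-1)\Delta(\zeta)=0$.

Secondly, the numerator is $O(x^{L+2})$ at infinity. For the term with $t$ this is (i). For the other term, write
\[
(ax+1)(bx+1)\Lambda(x)=\Big[x^{L+1}(ax+1)(x+b)\prod_{k=1}^L\Big(x-\frac1{u_k}\Big)-(ax+e^\mu)(x^2-1)\Delta(x)\Big]\prod_{k=1}^L\frac{u_k}{u_k-x}\;.
\]
Both polynomials in the bracket have the leading term $ax^{2L+3}$, so their difference has degree at most $2L+2$.
This is where the number of Bethe roots has to be $L$.

Thus $g$ vanishes at infinity, and its only possible poles are the simple poles $u_1,\dots,u_L$ of $\Lambda$.
By \eqref{eq:L} and \eqref{eq:U}, the residue of $(bx+1)\Lambda(x)$ at $u_p$ is $-u_p(u_p^2-1)U_p$. The partial fraction expansion of $g$ is therefore
\begin{equation}
g(x)=\sum_{p=1}^L\frac{(u_p^2-1)\,U_p}{x-u_p}\ \frac{\bxi\Phi}{\gamma(u_p)}\;.
\end{equation}
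Multiply it by $x\gamma(x)/(bx+1)$ and note that $\gamma(x)\bxi\Phi/\gamma(u_p)=\bxi\mC(x)\prod_{k\neq p}\mC(u_k)\vac$.
The result is \eqref{eq:O} paired with $\bxi$. These covectors form a basis, so \eqref{eq:O} is proved. \hfill$\square$

\paragraph{Eigenvectors of the Markov matrix.} By (ii), the polynomial $(ax+1)\mC(x)$ vanishes at $x=\pm1$, and by continuity it does so for all
values of the parameters. Hence $c(x)=\frac{ax+1}{1-x^2}\,\mC(x)$ is a polynomial. Multiplying \eqref{eq:O} by $\prod_k\frac{au_k+1}{1-u_k^2}$ replaces
$\Phi$ by $\Psi=c(u_1)\cdots c(u_L)\vac$, each $\mC(u_k)$ by $c(u_k)$, and $(u_p^2-1)U_p$ by $-(au_p+1)U_p$.
So $t(x)\Psi=\Lambda(x)\Psi$ for every solution of \eqref{eq:beinh} with distinct nonzero roots. This includes the root $-1/a$, which occurs in the
Markovian case $e^\mu=1$. By the triangular form of $\mC$ found in section \ref{sec:rec}, the component of $\Psi$ along $\vac$ is $e^{L\mu}\prod_{j,k}(1-u_kz_j)$.

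Now set all $z_j=1$ and assume $u_k\neq1$. Then $\Psi\neq0$, and \eqref{eq:beinh} becomes \eqref{eq:be}. At $x=1$, the second term of \eqref{eq:L}
has a zero of order at least $2L+1$, while the first term equals $1$ and has logarithmic derivative $2\beta+\sum_k2u_k/(u_k-1)$.
By \eqref{eq:dt}, $\Psi$ is an eigenvector of $M(\mu)$ with the eigenvalue \eqref{eq:l}.

\paragraph{Comparison with earlier proofs.} Working at the zeros of the creation operator, where the diagonal entries of the monodromy matrix act as shifts,
is the idea of Sklyanin's separation of variables \cite{Skl92}. For open chains, that method is used in \cite{KMN} to obtain the Bethe equations by
interpolation, and in \cite{ZLCYSW} to identify on-shell Bethe vectors once the eigenvalues are known. Dividing by the creation operator and summing residues
is the device applied to the action of $\mC$ in \cite{Cra}. The closest versions to ours are in \cite{ABGP}, where this action is projected on an explicit separated basis,
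and in \cite{BSV}, where only the spectrum of the creation operator is used. The new point here is to apply the device to $t(x)-\Lambda(x)$ as a whole.
The first relation in \eqref{eq:zero} then takes the place of the missing exchange relation, and neither the covectors $\bxi$ nor their overlaps with $\vac$ have to be found.

The separate actions computed in \cite{Cra} also follow. Our proof is unchanged if $\mC$ is multiplied by a constant $\kappa$ in \eqref{eq:t} and $e^\mu$ by $\kappa$ in
\eqref{eq:L} and \eqref{eq:U}. After multiplication by $bx+1$, the coefficients of $1$, $b$ and $\kappa$ in the resulting identity give the actions of $\mA$, $\mD$ and $\mC$ on $\Phi$.

\section{Properties of the monodromy matrix\label{sec:pr}}

\subsection{Proof of property (i)\label{sec:rec}}

For $L=0$ the monodromy matrix is $K(x)$, which is lower triangular. Suppose that it is lower triangular for some length, with entries $\mA,\mC,\mD$ at the point $x$,
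and add a last site with inhomogeneity $z$. On the product of the auxiliary space and the new site, the new monodromy matrix is
\begin{equation}
R(x/z)\begin{pmatrix}\mA&0&0&0\\0&\mA&0&0\\ \mC&0&\mD&0\\0&\mC&0&\mD\end{pmatrix}PR(xz)P
=\left(\begin{array}{cc|cc}
\mA&0&0&0\\[0.3ex]
\frac xz\,\mC&x^2\mD&0&0\\[0.5ex] \hline
\rule{0pt}{2.6ex}(1-\frac xz)\,\mC&(1-xz)\mA+x(z-x)\mD&\mA&0\\[0.3ex]
0&(1-xz)\,\mC&\mC&\mD
\end{array}\right).
\end{equation}
The upper right block vanishes, as claimed in \eqref{eq:T}. The other blocks are the new $\mA$, $\mC$ and $\mD$. By induction on $L$, we read off that:
\begin{itemize}
\item after multiplication by $ax+1$, the matrices $\mA(x)$, $\mC(x)$ and $x\mD(x)$ are polynomials of degree at most $L+2$, with $(ax+1)\mD(x)$ itself a polynomial;
\item $\mA(0)=0$, $\mC(0)=e^\mu$ and $\mD(x)\vac=\vac$;
\item $\mC(x)$ is triangular in the basis of configurations, ordered with the last site as the leading digit. Its diagonal entries are the $2^L$ functions \eqref{eq:gamma},
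with $\zeta_j=z_j$ if site $j$ is empty and $\zeta_j=1/z_j$ if it is occupied.
\end{itemize}
The first two points and \eqref{eq:t} give (i).

\subsection{Proof of properties (ii) and (iii)}

Put $r=x/y$ and $s=xy$, and write arguments as subscripts. Conjugated by $P$, the reflection equation \eqref{eq:re} reads
\begin{equation}\label{eq:G}
\big(1+(1-r)w\big)\,G(x,y)=G(y,x)\,\big(1+(1-r)w\big)\;,\qquad G(x,y)=T_1(x)\big(1+(1-s)w\big)T_1(y)\;.
\end{equation}
The third and fourth rows of $G(x,y)$ are
\[
\begin{pmatrix}
\mC_x\mA_y+s\,\mD_x\mC_y&0&s\,\mD_x\mD_y&0\\[0.3ex]
(1-s)\,\mC_x\mC_y&\mC_x\mA_y+\mD_x\mC_y&(1-s)\,\mC_x\mD_y&\mD_x\mD_y
\end{pmatrix}.
\]
The entry $(4,1)$ of \eqref{eq:G} gives $\mC_x\mC_y=\mC_y\mC_x$, and the entries $(4,2)$, $(4,3)$ and $(3,1)$ give
\begin{align}
\mC_x\mA_y+\mD_x\mC_y&=\mC_y\mA_x+\mD_y\mC_x\;,\label{eq:r1}\\
(1-s)\,\mC_x\mD_y&=(1-r)\big(\mC_y\mA_x+\mD_y\mC_x\big)+r(1-s)\,\mC_y\mD_x\;,\label{eq:r2}\\
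r\big(\mC_x\mA_y+s\,\mD_x\mC_y\big)&=\mC_y\mA_x+s\,\mD_y\mC_x\;.\label{eq:r3}
\end{align}

The $2^L$ diagonal entries of $\mC(x)$ are distinct rational functions, so $\mC(x_0)$ has simple spectrum for some $x_0$. Its left eigenvectors form a basis and,
by commutativity, they are eigenvectors of every $\mC(x)$. The eigenvalue on each of them is a rational function of $x$ and a root of the characteristic polynomial
of $\mC(x)$, hence one of the diagonal entries. This proves (ii).

For (iii), take $x=\zeta$ and $y=u_k$, so that $\bxi\mC_x=0$, $\gamma(y)\neq0$ and $r,s\neq1$. Apply $\bxi$ on the left of \eqref{eq:r1}--\eqref{eq:r3}.
All the terms beginning with $\mC_x$ drop out. From \eqref{eq:r1} and \eqref{eq:r2} we get
\begin{equation}\label{eq:shift}
\bxi\mD_x\mC_y=\frac{r(s-1)}{1-r}\,\bxi\mC_y\mD_x=f(x,y)\,\gamma(y)\,\bxi\mD_x\;.
\end{equation}
Using this for $y=u_1,\dots,u_L$ in turn, and then $\mD_x\vac=\vac$, yields the second relation in \eqref{eq:zero}.
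Finally, \eqref{eq:r3} minus $s$ times \eqref{eq:r1} gives, with \eqref{eq:shift},
\[
(1-s)\,\gamma(y)\,\bxi\mA_x=s(r-1)\,\bxi\mD_x\mC_y=rs\,(1-s)\,\gamma(y)\,\bxi\mD_x\;.
\]
Since $rs=x^2$, this is the first relation in \eqref{eq:zero}. \hfill$\square$

\end{document}
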